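\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\vk}{\mathfrak{v}_0}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the orbital stability of the black soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that the kink of the one-dimensional
Gross-Pitaevskii equation is orbitally stable in the energy space. After an
explicit change of phase, the energy density becomes a derivative plus two
squares, and stability reduces to Gronwall's argument for a scalar first order
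equation.
\end{abstract}

\section{Introduction}

This note is concerned with the Gross-Pitaevskii equation
\begin{equation}
\label{GP}
\tag{GP}
i \Psi_t + \Psi_{xx} + (1 - |\Psi|^2) \Psi = 0 \quad \text{on } \R \times \R,
\end{equation}
and with its solutions of finite Ginzburg-Landau energy
$$E(u) = \int_\R e(u), \qquad e(u) = \frac12 |u'|^2 + \frac14 (1 - |u|^2)^2.$$
They take values in the energy space
$$\boX^1 = \{ u \in L^\infty(\R) : u' \in L^2(\R), \ 1 - |u|^2 \in L^2(\R) \}.$$
One of them is the black soliton, or kink,
$$\vk(x) = \tanh \Big( \frac{x}{\sqrt2} \Big),$$
which is stationary and has energy $E(\vk) = \frac{2\sqrt2}{3}$. The only result
that we use without proof is the solution of the Cauchy problem.

\begin{theorem}[\cite{Zhidkov,Gerard}]
\label{cauchy}
For each $\Psi_0 \in \boX^1$, equation \eqref{GP} has a unique solution $\Psi$
with $\Psi(0) = \Psi_0$ and $\Psi - \Psi_0 \in \boC^0(\R, H^1(\R))$. It
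satisfies $E(\Psi(t)) = E(\Psi_0)$ for all $t \in \R$.
\end{theorem}

For $A > 0$, perturbations are measured by the distance
$$d_A(u, v) = \| u - v \|_{L^\infty([-A, A])} + \| u' - v' \|_{L^2(\R)}
+ \big\| |u| - |v| \big\|_{L^2(\R)}.$$
Our goal is a simple proof of the following theorem of B\'ethuel, Gravejat, Saut
and Smets.

\begin{theorem}[\cite{BGSS}]
\label{main}
For all $\varepsilon > 0$ and $A > 0$, there is $\delta > 0$ with the following
property. If $\Psi_0 \in \boX^1$ and $d_A(\Psi_0, \vk) \leq \delta$, then for
every $t \in \R$ there are real numbers $a(t)$ and $\theta(t)$ such that the
solution $\Psi$ with datum $\Psi_0$ satisfies
\begin{equation}
\label{close}
d_A \big( \Psi(\cdot + a(t), t), e^{i \theta(t)} \vk \big) < \varepsilon.
\end{equation}
\end{theorem}

The accompanying bound on the position of the kink takes only a few more lines.

\begin{theorem}[\cite{BGSS}]
\label{drift}
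There are absolute constants $K, \varepsilon_0 > 0$ such that, for
$\varepsilon \leq \varepsilon_0$, the number $\delta$ in Theorem \ref{main} can
be chosen so that every $a(t)$ for which \eqref{close} holds with some
$\theta(t)$ satisfies $|a(t)| \leq K \varepsilon (1 + |t|)$.
\end{theorem}

Several proofs of stability are known. The original one \cite{BGSS} applies
concentration-compactness to the energy at fixed momentum, and relies on the
minimizing property of the whole branch of gray solitons; see Mari\c{s} and Mur
\cite{MM} for this minimization problem with general nonlinearities. Chiron
\cite{Chiron}, and Le Quiniou \cite{LeQ} for quasilinear equations, build a
Lyapunov functional from the energy and the momentum, and study its minimizing
sequences when $\inf |u|$ is prescribed. Gravejat and Smets \cite{GS} prove the
coercivity of the energy in a weighted space under orthogonality conditions,
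which they enforce by modulating the position, the phase and the speed. This
gives a bound which is linear in the initial distance. For smoother
perturbations, G\'erard and Zhang \cite{GZ} use inverse scattering, and Gallay
and Pelinovsky \cite{GaPe} a higher order conservation law.

The proof below uses no compactness, spectral theory, modulation theory or gray
solitons. It rests on a pointwise identity. Write
$\langle z_1, z_2 \rangle = \Re(\overline{z_1} z_2)$. Given $u \in \boX^1$, we
set
$$\eta = 1 - |u|^2, \qquad j = \langle i u, u' \rangle,$$
we choose a real primitive $\phi$ of the momentum density $j$, and we define
$$U = e^{-i \phi} u, \qquad W = \Big( 1 - \frac{|u|^2}{3} \Big) U, \qquad
G = e^{-i \phi} \Big( u' - \frac{i}{3} j u \Big).$$
These definitions make sense whether or not $u$ has zeroes.

\begin{lemma}
\label{squares}
Let $u \in \boX^1$. Then, almost everywhere, $W' = \eta G$ and
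\begin{equation}
\label{key}
e(u) = \frac{1}{\sqrt2} \Re W' + \frac12 \Big| G - \frac{\eta}{\sqrt2} \Big|^2
+ \frac{6 - |u|^2}{18} \, j^2.
\end{equation}
Moreover, $U$ has limits $U_\pm$ of modulus one at $\pm \infty$, and
$W(\pm \infty) = \frac23 U_\pm$.
\end{lemma}

We may therefore define
$$b(u) = \frac12 |U_+ + U_-|, \qquad
\mu(u) = \Big( |E(u) - E(\vk)| + b(u)^2 \Big)^\frac12.$$
These numbers do not depend on the choice of $\phi$, and vanish for $u = \vk$.
Theorem \ref{main} follows at once from three properties of $\mu$: it is small
near the kink, it controls the distance to the orbit of the kink, and it is
conserved. From now on, $C$ denotes positive absolute constants, $\| \cdot \|_p$
is the norm of $L^p(\R)$, and $\eta_0 = 1 - \vk^2 = \sqrt2 \, \vk'$.

\begin{lemma}
\label{small}
If $u \in \boX^1$ and $d_A(u, \vk) \leq 1$, then
$\| \eta - \eta_0 \|_2 + \mu(u) \leq C d_A(u, \vk)$.
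\end{lemma}

\begin{theorem}
\label{coercive}
If $u \in \boX^1$ and $\mu(u) \leq \frac15$, then $\| j \|_2 \leq 3 \mu(u)$, and
there are real numbers $a$ and $\theta$ such that, for all $A > 0$,
$$d_A \big( u(\cdot + a), e^{i \theta} \vk \big) \leq C e^A \mu(u).$$
\end{theorem}

\begin{prop}
\label{conserved}
The solutions given by Theorem \ref{cauchy} satisfy $b(\Psi(t)) = b(\Psi_0)$,
and hence $\mu(\Psi(t)) = \mu(\Psi_0)$, for all $t \in \R$.
\end{prop}

\begin{remark}
One has $U_+ \overline{U_-} = e^{-2 i [p](u)}$, where $[p](u) \in \R / \pi \Z$
is the untwisted momentum introduced in \cite{BGSS}. Thus $b = |\cos [p]|$, and
Proposition \ref{conserved}, which we prove again, is a conservation law from
that paper. The functional $\mu^2$ is essentially the one used in
\cite{Chiron,LeQ}.
\end{remark}

\begin{remark}
For real $u$ and $\phi = 0$, formula \eqref{key} is the classical completion of
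the square of Bogomol'nyi \cite{Bogo}. Its extension to complex maps, which we
have not found in the literature, is the source of the simplification. A related
idea appears in the work of Holmer and Zhang \cite{HZ} on the asymptotics of
smooth localized perturbations: they also reach a Riccati equation by removing a
phase which is regular at the zeroes of $u$. Their phase solves a nonlinear
differential equation with a spectral parameter, whereas $\phi$ is a primitive.
\end{remark}

Section \ref{sect:2} contains the proofs of the two lemmas. Theorem
\ref{coercive} is proved in Section \ref{sect:3}, and Proposition
\ref{conserved} in Section \ref{sect:4}. Theorems \ref{main} and \ref{drift} are
deduced in Section \ref{sect:5}.

\section{Identities for energy and momentum}
\label{sect:2}

\subsection{Completing the square}

\begin{proof}[Proof of Lemma \ref{squares}]
Multiplying $\overline{u} u' = \langle u, u' \rangle + i j$ by $u$ gives
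$\langle u, u' \rangle u = |u|^2 u' - i j u$. Hence
$$e^{i \phi} W' = \Big( 1 - \frac{|u|^2}{3} \Big) (u' - i j u)
- \frac23 \big( |u|^2 u' - i j u \big) = \eta \Big( u' - \frac{i}{3} j u \Big),$$
that is, $W' = \eta G$. Since $|G|^2 = |u'|^2 - \frac23 j^2 + \frac19 |u|^2 j^2$,
we get
$$\frac12 \Big| G - \frac{\eta}{\sqrt2} \Big|^2
= \frac12 |u'|^2 - \frac{6 - |u|^2}{18} j^2 + \frac{\eta^2}{4}
- \frac{1}{\sqrt2} \Re W',$$
which is \eqref{key}. As $\eta$ and $G$ lie in $L^2(\R)$, the derivative $W'$ is
integrable, and $W$ has limits at $\pm \infty$. Finally, $\eta \in H^1(\R)$
tends to $0$ at infinity, and the last assertions follow from
$W = \frac13 (2 + \eta) U$ and $|U|^2 = 1 - \eta$.
\end{proof}

\subsection{Maps close to the kink}

We shall use twice the standard expansion of the energy around the kink (see
e.g. \cite{GS}): for every $u \in \boX^1$,
\begin{equation}
\label{expand}
E(u) - E(\vk) = \frac12 \| u' - \vk' \|_2^2 + \frac14 \| \eta - \eta_0 \|_2^2
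- \frac12 \int_\R \eta_0 |u - \vk|^2.
\end{equation}
Indeed, with $h = u - \vk$, the cross terms in $E(u)$ are
$\int_\R \big( \vk' \Re h' + \frac12 \eta_0 (\eta - \eta_0) \big)$. Since
$\vk'' = - \eta_0 \vk$ and $\eta - \eta_0 = - 2 \vk \Re h - |h|^2$, an
integration by parts turns them into $- \frac12 \int_\R \eta_0 |h|^2$.

\begin{proof}[Proof of Lemma \ref{small}]
Let $d = d_A(u, \vk)$. Each interval of length one contains a point where
$|u| \leq 2$, and $\| u' \|_2 \leq 2$, so that $\| u \|_\infty \leq 4$ and
$\| \eta - \eta_0 \|_2 \leq 5 d$. By the Cauchy-Schwarz inequality, we also have
$|u(x) - \vk(x)| \leq d (1 + |x|^{1/2})$. Thus \eqref{expand} gives
$|E(u) - E(\vk)| \leq C d^2$.

It remains to bound $b(u)$. From
$j = \langle i u, u' - \vk' \rangle + \langle i (u - \vk), \vk' \rangle$ we
obtain $\| j \|_2 \leq C d$. Choosing $\phi(0) = 0$, we have
$|\phi(x)| \leq C d |x|^{1/2}$, so that
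$$\| G - \vk' \|_2 \leq \| u' - \vk' \|_2 + \| j u \|_2 + \| \phi \, \vk' \|_2
\leq C d.$$
Since $W' = \eta G$, it follows that $\| W' - \eta_0 \vk' \|_1 \leq C d$. As
$\eta_0 \vk'$ is even and $|W(0)| \leq d$, we conclude that
$$\frac43 b(u) = \Big| 2 W(0) + \int_0^{+\infty} W' - \int_{-\infty}^0 W' \Big|
\leq C d,$$
as required.
\end{proof}

\section{Proof of Theorem \ref{coercive}}
\label{sect:3}

Write $\mu = \mu(u)$ and $b = b(u)$. The assumption $\mu \leq \frac15$ implies
that $E(u) \leq 1$, hence $\| \eta \|_2 \leq 2$, and also that $U_+ \neq U_-$.
We fix the constant in $\phi$ so that $U_+ - U_-$ is real and positive. Since
$|U_\pm| = 1$, this means that
\begin{equation}
\label{ends}
U_\pm = \pm \sqrt{1 - b^2} + i \beta, \quad \text{with } \beta \in \{ -b, b \}.
\end{equation}
We denote by $X$ and $Y$ the real and imaginary parts of $U$.

\begin{step}
\label{step1}
We have $\| u \|_\infty \leq \frac{19}{10}$.
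\end{step}

Let $m = \| u \|_\infty \geq 1$. Since $|\eta| |u'| \leq \sqrt2 \, e(u)$,
$$(m^2 - 1)^2 \leq \| \eta \|_\infty^2 \leq \int_\R |\eta \eta'|
\leq 2 m \int_\R |\eta| |u'| \leq 2 \sqrt2 \, m.$$
The function $m \mapsto (m^2 - 1)^2 / m$ increases on $[1, +\infty)$ and exceeds
$3$ at $\frac{19}{10}$, whence the bound.

\begin{step}
\label{step2}
We have $\| j \|_2 \leq 3 \mu$, $\| Y \|_\infty \leq C \mu$, and
\begin{equation}
\label{riccati}
U' = \frac{1 - |U|^2}{\sqrt2} + f, \quad \text{with } \| f \|_2 \leq C \mu.
\end{equation}
\end{step}

Set $r = G - \eta / \sqrt2$. We integrate \eqref{key}, using \eqref{ends} and
$|u| \leq 2$, and find
$$\frac12 \| r \|_2^2 + \frac19 \| j \|_2^2
\leq E(u) - \frac{2 \sqrt2}{3} \sqrt{1 - b^2}
\leq E(u) - E(\vk) + b^2 \leq \mu^2.$$
This bounds $j$. It also gives \eqref{riccati} with $f = r - \frac{2i}{3} j U$,
because $U' = G - \frac{2i}{3} j U$. Next, $\Im W' = \eta \Im r$, so that
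$$\frac13 |(2 + \eta) Y| = |\Im W| \leq \frac23 b + \| \eta \|_2 \| r \|_2
\leq C \mu \quad \text{on } \R.$$
As $\| \eta \|_2 \leq 2$, each interval of length $4$ contains a point where
$|\eta| \leq 1$, and at this point $|Y| \leq C \mu$. Since $Y' = \Im f$, the
oscillation of $Y$ on the interval is at most $2 \| f \|_2$. Hence
$\| Y \|_\infty \leq C \mu$.

\begin{step}
\label{step3}
After translating $u$ and multiplying it by a constant of modulus one, we have
\begin{equation}
\label{pointwise}
|u(x) - \vk(x)| \leq C \mu \, e^{\frac23 |x|}, \quad \forall x \in \R.
\end{equation}
\end{step}

By \eqref{ends}, the function $X$ vanishes at some point $a$. Set
$\theta = \phi(a)$, and replace $u$ by $e^{-i \theta} u(\cdot + a)$ and $\phi$
by $\phi(\cdot + a) - \theta$. This only translates $U$, and now
$X(0) = \phi(0) = 0$. By \eqref{riccati}, the function $z = X - \vk$ solves
$$z' = - \frac{X + \vk}{\sqrt2} \, z + g, \qquad z(0) = 0, \qquad
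\text{where } g = \Re f - \frac{Y^2}{\sqrt2}.$$
Therefore
$$z(x) = \int_0^x \exp \Big( - \frac{1}{\sqrt2} \int_y^x (X + \vk) \Big)
g(y) \, dy.$$
For $x$ of either sign and $y$ between $0$ and $x$, Step \ref{step1} gives
$$- \int_y^x (X + \vk) \leq \int_{|y|}^{|x|} \Big( \frac{19}{10} - \vk \Big)
\leq \frac{9}{10} |x| + \int_0^{+\infty} (1 - \vk).$$
By Step \ref{step2}, the integral of $|g|$ between $0$ and $x$ is at most
$C \mu (1 + |x|)$. Since $\frac{9}{10 \sqrt2} < \frac23$, we obtain
$|z(x)| \leq C \mu \, e^{\frac23 |x|}$. Estimate \eqref{pointwise} follows,
because $|\phi(x)| \leq \| j \|_2 |x|^{1/2}$ and
$$|u - \vk| \leq |u - U| + |U - \vk| \leq 2 |\phi| + |z| + |Y|.$$

\begin{step}
Conclusion.
\end{step}

We have $\eta_0(x) \leq 4 e^{- \sqrt2 |x|}$ and $\frac43 < \sqrt2$, so that
\eqref{pointwise} yields $\int_\R \eta_0 |u - \vk|^2 \leq C \mu^2$. Inserting
this in \eqref{expand}, we get
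$$\| u' - \vk' \|_2 + \| \eta - \eta_0 \|_2 \leq C \mu.$$
The function $\big| |u| - |\vk| \big|$ is at most $|\eta - \eta_0| / \vk(1)$ for
$|x| \geq 1$, and at most $C \mu$ for $|x| \leq 1$ by \eqref{pointwise}. Its
$L^2$-norm is thus at most $C \mu$. Lastly, \eqref{pointwise} bounds $|u - \vk|$
by $C e^A \mu$ on $[-A, A]$. This proves Theorem \ref{coercive}. \qed

\section{Conservation of momentum for \eqref{GP}}
\label{sect:4}

The computation is that of \cite{BGSS}. We regularize the momentum instead of
the solution, so that nothing beyond Theorem \ref{cauchy} is needed. In this
section and the next one, $\eta(t)$ and $j(t)$ are associated to $u = \Psi(t)$.

\begin{proof}[Proof of Proposition \ref{conserved}]
We have $2 b(u)^2 = 1 + \Re \Gamma(u)$, where
$$\Gamma(u) = U_+ \overline{U_-} = \lim_{R \to +\infty} u(R) \overline{u(-R)}
\exp \Big( - i \int_{-R}^R j \Big).$$
Write $\Psi = \Psi_0 + w$. Then
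$j(t) - j(0) = \langle i w, w_x + 2 \Psi_0' \rangle
+ \partial_x \langle i \Psi_0, w \rangle$, and $w(t) \in H^1(\R)$ tends to $0$
at infinity. Hence
$$\Gamma(\Psi(t)) = e^{- i q(t)} \Gamma(\Psi_0), \quad \text{with }
q(t) = \int_\R \langle i w, w_x + 2 \Psi_0' \rangle,$$
and it suffices to show that $q = 0$.

Let $J_n$ be the convolution with $n \rho(n \, \cdot)$, where
$\rho \in \boC_c^\infty(\R)$ is even, non-negative and of integral one, and set
$q_n(t) = \int_\R \langle i w, J_n (w_x + 2 \Psi_0') \rangle$. Since
$w \in \boC^0(\R, H^1(\R))$, both $\Psi_x$ and $\eta \Psi$ belong to
$\boC^0(\R, L^2(\R))$, and $i w_t = - \Psi_{xx} - \eta \Psi$ belongs to
$\boC^0(\R, H^{-1}(\R))$. The operator $J_n \partial_x$ is smoothing and
skew-symmetric. So $q_n$ is of class $\boC^1$ and, using the real duality between
$H^{-1}$ and $H^1$,
$$q_n' = 2 \langle i w_t, J_n \Psi_x \rangle_{H^{-1}, H^1}
= 2 \int_\R \langle \Psi_x, J_n \partial_x \Psi_x \rangle
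- 2 \int_\R \langle \eta \Psi, J_n \Psi_x \rangle
= - 2 \int_\R \langle \eta \Psi, J_n \Psi_x \rangle.$$
We integrate in time from $q_n(0) = 0$ and let $n \to +\infty$. By dominated
convergence,
$$q(t) = - 2 \int_0^t \int_\R \eta \langle \Psi, \Psi_x \rangle
= \int_0^t \int_\R \eta \eta_x = 0,$$
since $\eta$ belongs to $H^1(\R)$ at each time.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{drift}}
\label{sect:5}

\begin{proof}[Proof of Theorem \ref{main}]
If $\delta$ is small enough, Proposition \ref{conserved} and Lemma \ref{small}
give
\begin{equation}
\label{alltime}
\mu(\Psi(t)) = \mu(\Psi_0) \leq C \delta \leq \frac15, \quad \forall t \in \R.
\end{equation}
Theorem \ref{coercive} then provides $a(t)$ and $\theta(t)$ for which the
left-hand side of \eqref{close} is at most $C e^A \delta$. It remains to choose
$\delta$ so that $C e^A \delta < \varepsilon$.
\end{proof}

As in \cite{GS}, the bound obtained is linear in the initial distance.

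\begin{proof}[Proof of Theorem \ref{drift}]
Let $\varepsilon \leq 1$, and take $\delta < \varepsilon$ as in the previous
proof. Following \cite{BGSS}, we use the local conservation of mass. For real
$\chi \in \boC_c^\infty(\R)$, equation \eqref{GP} gives
$$\frac{d}{dt} \int_\R \chi \eta
= - 2 \langle \Psi_t, \chi \Psi \rangle_{H^{-1}, H^1} = - 2 \int_\R \chi' j.$$
By Theorem \ref{coercive} and \eqref{alltime}, $\| j(t) \|_2 \leq C \varepsilon$
for all $t$, so that
$\| \eta(t) - \eta(s) \|_{H^{-1}} \leq C \varepsilon |t - s|$.

Call a number admissible at time $t$ if it can be taken as $a(t)$ in
\eqref{close}. For such a number $a$, Lemma \ref{small} shows that
$\| \eta(t) - \eta_0(\cdot - a) \|_2 \leq C \varepsilon$. Hence, if $a$ and
$\tilde{a}$ are admissible at times $t$ and $s$ with $|t - s| \leq 1$, then
$$D(a - \tilde{a}) \leq C \varepsilon, \quad \text{where }
D(y) = \| \eta_0(\cdot - y) - \eta_0 \|_{H^{-1}}.$$
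The function $D(y) / \min \{ |y|, 1 \}$ is continuous and positive for
$y \neq 0$. It tends to $\| \eta_0' \|_{H^{-1}}$ at $0$ and to
$\sqrt2 \| \eta_0 \|_{H^{-1}}$ at infinity, so it has a positive lower bound.
Thus $\min \{ |a - \tilde{a}|, 1 \} \leq K \varepsilon$ for an absolute constant
$K$, and $|a - \tilde{a}| \leq K \varepsilon$ as soon as $K \varepsilon < 1$.
Admissible numbers exist at every time, and $0$ is admissible at time $0$. We
conclude by going from $0$ to $t$ in at most $1 + |t|$ steps of length at most
one.
\end{proof}

\end{document}
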